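\documentclass{jpconf}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Finite-step corrections of all orders to the first-passage probability of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The influence of a finite step $\delta$ on the hitting point of a random walk is studied analytically. We consider any bounded isotropic step and any smooth compact absorbing boundary in dimension $d\ge2$. We prove that the first-passage density has an asymptotic expansion to all orders in $\delta$, uniformly along the boundary, and we find it explicitly through the third order. Previously only the first order was known, in the sense of weak convergence. For the fixed-step walk absorbed by a circle we obtain a closed formula with error $O(\delta^4)$, which replaces the form proposed by Klimenkova, Menshutin and Shchur.
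\end{abstract}

\section{Introduction}

The point at which a Brownian particle first touches an absorbing boundary is distributed according to the Poisson kernel of the Laplace equation~\cite{Kakutani}. This fact underlies Monte Carlo methods for boundary value problems and simulations of diffusion limited aggregation~\cite{WS,MS}. For a particle in the plane that starts at distance $R_b$ from the center of an absorbing circle of radius $R$, the hitting angle has density
\begin{equation}
P(\phi;x)=\frac1{2\pi}\,\frac{x^2-1}{x^2-2x\cos\phi+1}=\frac1{2\pi}\sum_{n\in\mathbb Z}x^{-|n|}e^{in\phi},\qquad x=\frac{R_b}{R}>1 .
\label{eq:poisson}
\end{equation}

In a simulation the particle moves by jumps of finite length $\delta$, and the density $P_\delta(\phi)$ is biased. Klimenkova, Menshutin and Shchur~\cite{KMS} measured the bias and proposed the form
\begin{equation}
P_\delta(\phi)\approx P(\phi;x)\left(1-(\delta/R)^\alpha\cos\phi\right).
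\label{eq:ansatz}
\end{equation}
They left the rate of convergence open, and later suggested $\alpha<1$~\cite{KMS2}.

The first order in $\delta$ has been understood in several settings. It was shown by Ziff, Majumdar and Comtet~\cite{Ziff,MCZ,ZMC} that the total flux to a sphere in three dimensions corresponds to a radius reduced by the Milne extrapolation length, which is proportional to $\delta$. Gobet and Menozzi~\cite{GM} justified a similar boundary shift for the Euler scheme with Gaussian steps. Kennedy~\cite{Kennedy} conjectured that the first correction to the hitting distribution depends on the walk only through a constant factor. Jiang and Kennedy~\cite{JK} found this correction for steps uniform in a disk. The closest result to ours is due to Wang, Xiang and Zou~\cite{WXZ}, who found it for all bounded isotropic steps in smooth, bounded, simply connected domains. Both theorems concern weak convergence and have error $o(\delta)$. Escape angles of jump processes are also treated by a matching method in~\cite{Jump}.

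Higher orders have been studied in one dimension~\cite{Siegmund,CP,Mannella}, and curvature corrections to the extrapolation length appear in neutron transport theory~\cite{Davison}. We know of no result beyond the first order for the hitting distribution on a curved boundary. The usual boundary layer method~\cite{BLP} meets a difficulty here. Its curvature terms contain normal derivatives of the layer profile, and the profile is not smooth. For the transport equation this is known to break the classical expansion~\cite{WG}.

In this paper we remove the difficulty by a change of variables in which the distance to the boundary makes exactly the jumps of a one-dimensional walk. We obtain the expansion of the hitting density to all orders, in the uniform norm, for bounded and exterior domains. We then compute the second and third corrections and apply them to the circle.

\section{Random walk model}

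Let $D\subset\mathbb R^d$, $d\ge2$, be a connected open set lying on one side of its boundary $\Gamma$, a nonempty compact $C^\infty$ hypersurface. The set $D$ may be bounded or unbounded. Let $\nn(s)$ be the unit normal at $s\in\Gamma$ pointing into $D$. Points near $\Gamma$ are written as $z=s+t\nn(s)$, so $t>0$ in $D$.

The particle starts at $S_0=z_0\in D$ and makes independent jumps distributed as $\delta X$. The law of $X=(X_1,\dots,X_d)$ is rotation invariant and $0<|X|\le1$. (Jumps of length zero would not change the hitting point.) The walk stops at the first time $T$ with $S_T\notin D$. If $S_T=s+t\nn(s)$, the particle is counted as absorbed at $s$. We denote by $p_\delta(s)$ the density of this point with respect to surface measure. Its total mass is the probability that $T<\infty$. The model of~\cite{KMS}, in the infinite plane, is the case $d=2$, $|X|=1$, $D=\{|z|>R\}$.

The step enters our formulas through three constants. Put $Y=X_d$, $\sigma^2=\EE Y^2$ and
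\[
B(k)=\frac{2(1-\EE\cos kY)}{\sigma^2k^2}=1-\gamma k^2+O(k^4).
\]
The constants are
\begin{equation}
\ell=-\frac1\pi\int_0^\infty\frac{\ln B(k)}{k^2}\,dk,\qquad
\gamma=\frac{\EE Y^4}{12\sigma^2},\qquad
c=\frac1\pi\int_0^\infty\frac{\ln B(k)+\gamma k^2}{k^4}\,dk .
\label{eq:constants}
\end{equation}
Here $\ell>0$ is the extrapolation length of~\cite{MCZ,ZMC}. For the fixed step in the plane, $B(k)=4(1-J_0(k))/k^2$ with $J_0$ the Bessel function, and $\gamma=1/16$.

The geometry enters through the shape operator $K=d\nn$, its trace $h$, and the volume factor $\JJ(s,t)=\det(1+tK)$. Outside a circle, $K=h=1/R$. The symbols $\nabla$, $\dv$ and $\Delta_\Gamma$ denote the intrinsic operators on $\Gamma$. The Laplacian of $\mathbb R^d$ is
\begin{equation}
\Delta u=\JJ^{-1}\partial_t(\JJ\partial_tu)+\JJ^{-1}\dv\left(\JJ(1+tK)^{-2}\nabla u\right).
\label{eq:laplacian}
\end{equation}
We write $\tilde u=\JJ^{1/2}u$. Then
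\begin{equation}
\JJ^{1/2}\Delta u=\partial_t^2\tilde u+L_t\tilde u,\qquad L:=L_0=\Delta_\Gamma+\tfrac12\mathrm{tr}\,K^2-\tfrac14h^2,
\label{eq:L}
\end{equation}
where $L_t$ contains no derivatives in $t$.

Solutions of Dirichlet problems are taken bounded at infinity if $d=2$ and vanishing there if $d\ge3$. For a function $\varphi$ on $\Gamma$, let $\Lambda\varphi$ be the derivative along $\nn$ of its harmonic extension to $D$. For small $a\ge0$, let $D_a$ be the domain $D$ enlarged up to the surface $\Gamma_a=\{t=-a\}$. Let $G_a$ be the Green function of $-\Delta$ in $D_a$ with pole $z_0$, and let $H_a=\partial_tG_a|_{\Gamma_a}$ be the Poisson kernel. We put $H=H_0$. Near the boundary, $G_a$ and $H_a$ are smooth in position and in $a$. This standard fact follows from Schauder estimates~\cite{GT} after $D_a$ is mapped to a fixed domain.

\section{Analytical results}

The error terms in this section are in the $L^\infty$ norm on the boundary. They are uniform for $z_0$ in a compact subset of $D$.

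\begin{theorem}\label{th:all}
For small $\delta$ the density $p_\delta$ exists. There are functions $p_k\in C^\infty(\Gamma)$ such that, for every $N$,
\[
p_\delta=p_0+\delta p_1+\dots+\delta^Np_N+O(\delta^{N+1}).
\]
\end{theorem}

\begin{theorem}\label{th:three}
With $a=\ell\delta$,
\begin{equation}
p_\delta(s)=\JJ(s,-a)\left[H_a+\frac{\gamma\delta^2}{2}\Delta_{\Gamma_a}H_a\right]\big(s-a\nn(s)\big)+c\,\delta^3Q(s)+O(\delta^4),
\label{eq:main}
\end{equation}
where
\begin{equation}
Q=\tfrac12\Lambda LH+\dv\left(2K\nabla H+\tfrac12H\nabla h-\tfrac12h\nabla H\right).
\label{eq:Q}
\end{equation}
In particular,
\begin{equation}
p_0=H,\qquad p_1=\ell\Lambda H,\qquad
p_2=\ell^2\Lambda\left(\Lambda H+\tfrac12hH\right)+\tfrac12(\ell^2+\gamma)\Delta_\Gamma H .
\label{eq:p12}
\end{equation}
\end{theorem}

Up to $O(\delta^3)$, the walk thus behaves as a Brownian particle that is absorbed at depth $\ell\delta$ and then spread along the boundary with variance $\gamma\delta^2$ in each direction. The term $p_1$ is the correction of~\cite{JK,WXZ}.

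\begin{corollary}\label{cor:circle}
For the fixed-step walk absorbed by a circle, put $R_\delta=R-\ell\delta$ and $\Theta=-x\,\partial/\partial x$. Then
\begin{equation}
P_\delta(\phi)=\left(1+\frac{\delta^2}{32R_\delta^2}\frac{\partial^2}{\partial\phi^2}\right)P\!\left(\phi;\frac{R_b}{R_\delta}\right)
+\frac{c\,\delta^3}{8R^3}\left(4\Theta^3-12\Theta^2-\Theta\right)P(\phi;x)+O(\delta^4).
\label{eq:circle}
\end{equation}
\end{corollary}

\pf We have $P_\delta=Rp_\delta$ and $R\JJ(s,-a)H_a=P(\phi;R_b/R_\delta)$. On the $n$th term of~(\ref{eq:poisson}), the operators $\Theta$, $\Lambda$ and $L$ act as multiplication by $|n|$, $-|n|/R$ and $(\frac14-n^2)/R^2$. The divergence term in~(\ref{eq:Q}) acts as $-3n^2/(2R^3)$. Substitution in~(\ref{eq:main}) gives the result.\done

\section{Derivation of the results}

We write $\Pi_\delta u(z)=\EE u(z+\delta X)$. Taylor's formula and isotropy give, for smooth $u$,
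\begin{equation}
\Pi_\delta u-u=\tfrac12\sigma^2\delta^2\left(\Delta u+\gamma\delta^2\Delta^2u+O(\delta^4)\right).
\label{eq:taylor}
\end{equation}
All further terms of this expansion are also multiples of powers of $\Delta$. If $u$ is harmonic within distance $\delta$ of $z$, then $\Pi_\delta u(z)=u(z)$ exactly.

\subsection{Walk on a half-line}

Let $M_0F(\tau)=\EE F(\tau+Y)$ and $y=\tau+\ell$. We call a function \emph{decaying} if it is bounded, Borel and exponentially small as $\tau\to+\infty$. We write $F\simeq F_1$ if $F-F_1$ is decaying on $\tau>0$. Parts (a) and (b) of the next lemma belong to classical Wiener--Hopf theory, cf.~\cite{MCZ,Siegmund}.

\begin{lemma}\label{lem:half}
(a) Given bounded Borel values on $[-1,0]$ and a decaying $f$, there is a unique bounded $F$ with these values such that $(1-M_0)F=f$ for $\tau>0$. It satisfies $F\simeq F(\infty)$, a constant.

(b) There is a function $V$, zero for $\tau\le0$, such that $V=M_0V$ and $V=y+W$ for $\tau>0$, with $W$ decaying. The moments $w_j=\int_0^\infty\tau^jW\,d\tau$ satisfy
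\begin{equation}
w_0=\tfrac12(\ell^2-\gamma),\qquad w_1=-\tfrac16\ell^3+\tfrac12\ell\gamma-c .
\label{eq:moments}
\end{equation}

(c) If $F=0$ for $\tau\le0$, $F=M_0F$ for $\tau>0$, and $F\simeq$ a polynomial, then $F$ is a multiple of $V$.

(d) There is a function $V^*$, zero for $\tau\le0$, such that
\[
(1-M_0)V^*=\tfrac12\EE\left[X_1^2V(\tau+Y)\right]\quad(\tau>0),\qquad V^*\simeq\tfrac12c-\tfrac16y^3 .
\]
\end{lemma}

\pf The variable $Y$ is symmetric and has a density. Let $\nu$ be the law of the first positive value of the walk with steps $Y$. It has a density on $(0,1]$. Let $m$ be its mean, $\check\nu$ its reflection, and $\mathcal U=\sum_{i\ge0}\nu^{*i}$. We use three known facts.
\begin{itemize}
\item The Wiener--Hopf factorization $1-M_0=(1-\check\nu*)(1-\nu*)$ holds~\cite[Ch.~XII]{Feller}.
\item The renewal function satisfies $\mathcal U([0,\tau))=\tau/m+O(1)$~\cite[Ch.~XI]{Feller}.
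\item If $f_1$ is decaying and zero for $\tau\le0$, then $\mathcal U*f_1\simeq m^{-1}\int f_1$~\cite[Sec.~VII.2]{Asmussen}.
\end{itemize}

(a) The values on $[-1,0]$ can be moved into $f$, so we take them zero. Put $f_1(\tau)=\int f(\tau+r)\,\mathcal U(dr)$ for $\tau>0$, and $f_1=0$ otherwise. Then $f_1$ is decaying and $(1-\check\nu*)f_1=f$ for $\tau>0$. Hence $F=\mathcal U*f_1$ is a solution. Uniqueness follows by optional stopping, because the walk leaves $(0,\infty)$ almost surely.

(b) Take $V(\tau)=m\,\mathcal U([0,\tau))$. Then $(1-\nu*)V=m$ for $\tau>0$, so $V=M_0V$ there. By (a), $V-\tau\simeq$ a constant. The Laplace transform of $V$ is $1/(\lambda^2b(\lambda))$, where
\[
b(\lambda)=\frac1{m\lambda}\int(1-e^{-\lambda r})\,\nu(dr),\qquad b(0)=1 .
\]
The factorization gives $1-\EE\cos kY=m^2k^2|b(ik)|^2$, so $|b(ik)|^2=B(k)$. In the half-plane $\mathrm{Re}\,\lambda\ge0$ the function $b$ has no zeros, and $m\lambda b(\lambda)\to1$ at infinity. Poisson's formula for $\ln|b|$ therefore gives, for $\lambda>0$,
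\[
-\ln b(\lambda)=-\frac\lambda\pi\int_0^\infty\frac{\ln B(k)}{k^2+\lambda^2}\,dk
=\ell\lambda-\frac{\gamma\lambda^2}2+\frac{\lambda^3}\pi\int_0^\infty\frac{\ln B(k)+\gamma k^2}{k^2(k^2+\lambda^2)}\,dk .
\]
Thus the Laplace transform of $V$ is $\lambda^{-2}\exp(\ell\lambda-\frac12\gamma\lambda^2+c\lambda^3+o(\lambda^3))$. Expanding at $\lambda=0$, we find that the constant is $\ell$ and that~(\ref{eq:moments}) holds. Also $\ell=-b'(0)=\int r^2\nu(dr)/(2m)>0$.

(c) The polynomial is fixed by $M_0$, so its degree is at most one. Subtracting a multiple of $V$ leaves a bounded solution, which is zero by (a).

(d) Put $I_1(\tau)=\int_{-\infty}^\tau V$ and $I_2(\tau)=\int_{-\infty}^\tau I_1$. By~(\ref{eq:moments}),
\[
I_1\simeq\tfrac12(y^2-\gamma),\qquad I_2\simeq\tfrac16y^3-\tfrac12\gamma y+c .
\]
On $\tau>0$ we have $(1-M_0)V=0$, so $(1-M_0)I_1$ is constant and $(1-M_0)I_2$ is affine. Their behavior at infinity shows that they equal $-\sigma^2/2$ and $-\sigma^2y/2$. Hence
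\[
(1-M_0)(I_2-yI_1)=\EE[YI_1(\tau+Y)]=\EE[X_1^2V(\tau+Y)] .
\]
The last equality holds because the angular derivative $X_1\partial_Y-Y\partial_{X_1}$ of $X_1I_1(\tau+Y)$ has mean zero. Take $V^*=\frac12(I_2-yI_1)$.\done

\subsection{One jump near a curved boundary}

Fix $t_0$ so that the coordinates $(s,t)$ are valid for $|t|\le2t_0$ and $z_0$ lies outside this collar. The next lemma is the main step. It requires no smoothness in the normal direction.

\begin{lemma}\label{lem:jump}
Let $\tilde u(s,t)=\varphi(s)F(t/\delta)$, with $\varphi$ smooth and $F$ locally bounded and Borel. For every $N$, $|t|\le t_0$ and $\tau=t/\delta$,
\begin{equation}
\JJ^{1/2}\Pi_\delta u=\sum_{j=0}^N\delta^jM_j[\varphi F](s,\tau)+O\Big(\delta^{N+1}(1+|\tau|)^{N+1}\sup_{|r|\le1}|F(\tau+r)|\Big).
\label{eq:jump}
\end{equation}
Each $M_j[\varphi F]$ is a finite sum of terms $(\mathcal D\varphi)(s)\,\EE[q(\tau,X)F(\tau+Y)]$, where $\mathcal D$ is a differential operator on $\Gamma$ and $q$ is a polynomial. Moreover,
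\begin{equation}
M_0[\varphi F]=\varphi\,M_0F,\qquad M_1=0,\qquad M_2[\varphi F]=\tfrac12(L\varphi)\,\EE\left[X_1^2F(\tau+Y)\right].
\label{eq:M}
\end{equation}
\end{lemma}

\pf Let $z=s+t\nn(s)$ and $z'=s'+t'\nn(s')$, where $s'=\exp_sv$ for a small tangent vector $v$. The tangential component of $z'-z$ at $s$ is $(1+t'K)v+O(|v|^2)$. The normal component is $t'-t-\frac12\langle K(1+t'K)v,v\rangle+O(|v|^3)$. Therefore
\[
|z'-z|^2-(t'-t)^2=\langle(1+tK)(1+t'K)v,v\rangle+O(|v|^3).
\]
We proceed as in the Morse lemma. By Taylor's formula with integral remainder, the left side equals $\langle\mathcal Sv,v\rangle$. Here $\mathcal S$ is a symmetric matrix, smooth in $(s,t,t',v)$ and equal to $(1+tK)(1+t'K)>0$ at $v=0$. Put $w=\mathcal S^{1/2}v$. Then, exactly,
\[
|z'-z|^2=|w|^2+(t'-t)^2 .
\]
So $z'-z\mapsto(w,t'-t)$ is a diffeomorphism of a small ball that preserves the norm. By compactness the radius of the ball can be chosen independent of $z$. The volume element is $dz'=\mathcal I\,dw\,dt'$ with $\mathcal I$ smooth, and at $w=0$
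\[
\mathcal I=\JJ(s,t')\det\mathcal S^{-1/2}=\big(\JJ(s,t')/\JJ(s,t)\big)^{1/2}.
\]
Regard $s'$ as a function of $(s,t,t',w)$ and define
\[
\Psi(s,t,t',w)=\varphi(s')\,\mathcal I\,\big(\JJ(s,t)/\JJ(s',t')\big)^{1/2}.
\]
This function is smooth, and $\Psi(s,t,t',0)=\varphi(s)$. Write $X=(X',Y)$. If $X$ has a radial density, the change of variables leaves that density unchanged and gives
\begin{equation}
\JJ^{1/2}\Pi_\delta u(z)=\EE\left[\Psi\big(s,\delta\tau,\delta(\tau+Y),\delta X'\big)\,F(\tau+Y)\right].
\label{eq:exact}
\end{equation}
For continuous $F$, this identity passes to every isotropic law by weak approximation. Both sides are integrals of $F$ against finite measures, so it then holds for Borel $F$.

Now expand only the smooth factor $\Psi$ in~(\ref{eq:exact}) by Taylor's formula, and average over the direction of $X'$. This gives~(\ref{eq:jump}) and the form of $M_j$. The only term free of $w$ is $\varphi(s)$, and terms odd in $w$ have mean zero. So $M_0$ is as stated, $M_1=0$, and $M_2$ has the form~(\ref{eq:M}) with $\Delta_w\Psi(s,0,0,0)$ in place of $L\varphi$. To see that these two coincide, take $F\equiv1$, $t=0$ and compare with~(\ref{eq:taylor}) and~(\ref{eq:L}).\done

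\subsection{Green function and proof of Theorem~\ref{th:all}}

The law of $X$ may be singular, so we first replace the starting point by an equivalent density. Let $\psi$ be the fundamental solution of $-\Delta$.

\begin{lemma}\label{lem:source}
For every integer $n\ge1$ there are a continuous, compactly supported probability density $\varrho$ and a function $\xi$ with the following properties. The sum $\psi+\xi$ is continuous, $\xi(z)=O(|z|^{-n})$ for $|z|\ge1$, and
\[
(1-\Pi_1)(\psi+\xi)=\tfrac12\sigma^2\varrho .
\]
For small $\delta$, the walk started from the density $\varrho_\delta(z)=\delta^{-d}\varrho((z-z_0)/\delta)$ has the same hitting distribution as the walk started at $z_0$.
\end{lemma}

\pf Run the walk with $\delta=1$ from the origin until it leaves the open unit ball. Its final position has an isotropic law $\varrho_*$ on $1\le|z|\le2$. The Fourier transform of $\varrho_*$ is a mixture of transforms of spheres of radius at least one. It is therefore $O(|k|^{-1/2})$, and all its derivatives are bounded. Let $\varrho$ be the $(n+2d+2)$-fold convolution of $\varrho_*$. Then $\hat\varrho$ and its derivatives up to order $n$ are integrable. The density $\varrho_\delta$ is the law of the walk from $z_0$ at a stopping time, up to which it stays within $O(\delta)$ of $z_0$. The strong Markov property gives the last claim.

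Let $\eta$ be a smooth radial probability density supported in the unit ball. Then $\psi*\eta=\psi$ for $|z|\ge1$. Define $\xi_0$ by
\[
\hat\xi_0(k)=|k|^{-2}\left(\hat\varrho(k)/B(|k|)-\hat\eta(k)\right).
\]
This is smooth at $k=0$, since $\hat\varrho$, $B$ and $\hat\eta$ are analytic functions of $|k|^2$ equal to one there. For $|k|\ge1$, the function $1/(|k|^2B)$ and its derivatives are bounded, because $Y$ has a density and is bounded. So the derivatives of $\hat\xi_0$ up to order $n$ are integrable, and $\xi_0$ is continuous and $O(|z|^{-n})$. Fourier transformation shows that $(1-\Pi_1)(\psi*\eta+\xi_0)=\frac12\sigma^2\varrho$. Take $\xi=\psi*\eta-\psi+\xi_0$.\done

We also need a bound on the time spent near the boundary. Take a ball of radius $2r$ with center $z_*$ outside $D$, and put $\beta(z)=r^{-d}-|z-z_*|^{-d}$. Within distance $r$ of $D$, this function is bounded and nonnegative, and $\Delta\beta=-2d|z-z_*|^{-d-2}<0$. So $(1-\Pi_\delta)\beta$ is nonnegative in $D$, and is at least a constant times $\delta^2$ on any bounded set $\mathcal C\subset D$. Optional stopping gives
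\begin{equation}
\sup_{z\in D}\EE_z\sum_{i<T}\mathbf 1_{\mathcal C}(S_i)=O(\delta^{-2}).
\label{eq:time}
\end{equation}
In particular, $|S_i|\to\infty$ on the event $T=\infty$. For $d=2$ this event has probability zero by recurrence.

Define the Green function of the walk by
\[
G(z)=\tfrac12\sigma^2\delta^2\,\EE_z\sum_{i<T}\varrho_\delta(S_i)\quad(z\in D),\qquad G(z)=0\quad(z\notin D).
\]
The step is symmetric, so $2G/(\sigma^2\delta^2)$ is the occupation density of the walk started from $\varrho_\delta$. One more jump gives the density of $S_T$. Hence $p_\delta$ exists and
\begin{equation}
p_\delta(s)=\frac2{\sigma^2\delta}\int_{-1}^0(\JJ\,\Pi_\delta G)(s,\delta\tau)\,d\tau .
\label{eq:density}
\end{equation}

We approximate $G$ by harmonic functions $u_k$ and boundary layers $W_k$. A \emph{layer} is a finite sum of products $\varphi(s)F(\tau)$, with $\varphi$ smooth and $F$ decaying on $\tau\ge-1$. Put $u_0=G_0$ and $W_0=0$. Each $u_k$ is extended smoothly across $\Gamma$. Let
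\[
U_k(s,\tau)=\sum_{j=0}^k\frac{\tau^j}{j!}\,\partial_t^j\tilde u_{k-j}(s,0)
\]
be the coefficient of $\delta^k$ in $\sum_i\delta^i\tilde u_i(s,\delta\tau)$. Note that $U_0=0$. We require
\begin{equation}
W_k=-U_k\quad(-1\le\tau\le0),\qquad(1-M_0)W_k=\sum_{j=1}^kM_jW_{k-j}\quad(\tau>0).
\label{eq:recursion}
\end{equation}

Suppose that the terms of order less than $k$ are known. Then $U_k$ is known except for its constant term $u_k(s,0)$. By Lemma~\ref{lem:jump}, the right side of the second equation is a layer. Solve~(\ref{eq:recursion}) with $u_k(s,0)$ replaced by zero, applying Lemma~\ref{lem:half}(a) to each product. The bounded solution $F(s,\tau)$ has a smooth limit $F(s,\infty)$. Let $u_k$ be the harmonic extension of this limit, and put $W_k=F-F(s,\infty)$. Then $W_k$ is a layer and~(\ref{eq:recursion}) holds. This defines all $u_k$ and $W_k$.

\begin{lemma}\label{lem:green}
Fix $N$ and take $n=N+d+2$ in Lemma~\ref{lem:source}. Uniformly for $0<t\le t_0$,
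\begin{equation}
\tilde G(s,t)=\sum_{k=0}^N\delta^k\big(\tilde u_k(s,t)+W_k(s,t/\delta)\big)+O(\delta^{N+1}).
\label{eq:green}
\end{equation}
\end{lemma}

\pf Let $\chi(t)$ be a smooth cutoff, equal to one for $|t|\le t_0/2$ and to zero for $|t|\ge t_0$. Put
\[
G^{\rm app}(z)=\sum_{k=0}^{N+2}\delta^k\left(u_k+\chi\JJ^{-1/2}W_k(s,t/\delta)\right)+\delta^{2-d}\xi\big((z-z_0)/\delta\big).
\]
The last term cancels the pole of $u_0$ and is $O(\delta^{N+3})$ in the collar. So $G^{\rm app}$ is bounded for each $\delta$, and it vanishes at infinity if $d\ge3$. The first equation in~(\ref{eq:recursion}) gives $G^{\rm app}=O(\delta^{N+3})$ for $-\delta\le t\le0$.

We apply $1-\Pi_\delta$ in $D$ to the three parts of $G^{\rm app}$.
\begin{itemize}
\item The part $\psi(z-z_0)+\delta^{2-d}\xi((z-z_0)/\delta)$ gives exactly $\frac12\sigma^2\delta^2\varrho_\delta$, by Lemma~\ref{lem:source} and scaling.
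\item The functions $u_0-\psi(\cdot-z_0)$ and $u_k$, $k\ge1$, are harmonic in $D$. They give zero at distance more than $\delta$ from $\Gamma$. At the other points of $D$ all terms of the expansion~(\ref{eq:taylor}) vanish, so they give $O(\delta^{N+3})$.
\item The layers give $O(\delta^{N+3})$ for $0<t\le t_0/3$, by Lemma~\ref{lem:jump} and the second equation in~(\ref{eq:recursion}). They give an exponentially small term in the rest of the collar, and zero outside it.
\end{itemize}
Thus $(1-\Pi_\delta)G^{\rm app}-\frac12\sigma^2\delta^2\varrho_\delta$ is $O(\delta^{N+3})$ in $D$ and is supported in the collar. Optional stopping gives
\[
G^{\rm app}(z)=\EE_z\left[G^{\rm app}(S_T);\,T<\infty\right]+\EE_z\sum_{i<T}(1-\Pi_\delta)G^{\rm app}(S_i).
\]
By~(\ref{eq:time}), the right side is $G(z)+O(\delta^{N+1})$. Dropping the terms with $k>N$ and the cutoff costs $O(\delta^{N+1})$.\done

Put $Z_k=U_k+W_k$ for $\tau>0$ and $Z_k=0$ for $\tau\le0$. Then $Z_0=0$. For $\tau$ in any bounded interval, Lemma~\ref{lem:green} gives
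\begin{equation}
\tilde G(s,\delta\tau)=\sum_{k=1}^N\delta^kZ_k(s,\tau)+O(\delta^{N+1}).
\label{eq:inner}
\end{equation}
Each $Z_k$ is a finite sum of products to which Lemma~\ref{lem:jump} applies. Substitution in~(\ref{eq:density}) yields
\[
p_\delta(s)=\frac2{\sigma^2}\sum_{k\ge1,\ j+k\le N}\delta^{j+k-1}\int_{-1}^0\JJ^{1/2}(s,\delta\tau)\,M_jZ_k(s,\tau)\,d\tau+O(\delta^N).
\]
Expanding $\JJ^{1/2}$, we obtain a series in $\delta$ whose coefficients are smooth in $s$ and do not depend on $N$. The estimates depend on $z_0$ only through its distance to the collar and the derivatives of $u_0$ there, so they are locally uniform in $z_0$. Since $N$ is arbitrary, Theorem~\ref{th:all} is proved.\done

\subsection{Proof of Theorem~\ref{th:three}}

\emph{Profiles.} Near $\Gamma$ we have $G=\Pi_\delta G$ in $D$. Comparing powers of $\delta$ in~(\ref{eq:inner}) and using $M_1=0$, we find for $\tau>0$
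\[
(1-M_0)Z_1=0,\qquad(1-M_0)Z_2=0,\qquad(1-M_0)Z_3=M_2Z_1 .
\]
The slope of $U_1$ is $H$. Lemma~\ref{lem:half}(c,d) and~(\ref{eq:M}) give $Z_1=HV$, $Z_2=A_2V$ and $Z_3=A_3V+(LH)V^*$, with smooth functions $A_2(s)$ and $A_3(s)$. Therefore
\begin{equation}
U_1=Hy,\qquad U_2=A_2y,\qquad U_3=A_3y+\left(\tfrac12c-\tfrac16y^3\right)LH ,
\label{eq:U}
\end{equation}
and $W_1=HW$, $W_2=A_2W$ for $\tau>0$. Put $A=H+\delta A_2$ and $u=\sum_{k\le3}\delta^ku_k$.

\medskip
\emph{Effective boundary.} The surface $\Gamma_a$ with $a=\ell\delta$ corresponds to $y=0$. By~(\ref{eq:U}), $u=\frac12c\delta^3LH+O(\delta^4)$ on it. Let $f$ be the harmonic extension of $LH$ to $D$, continued smoothly across $\Gamma$. The function $u-G_a-\frac12c\delta^3f$ is harmonic in $D$ and is $O(\delta^4)$ on $\Gamma_a$. Its Laplacian is $O(\delta^4)$ in $D_a\setminus D$, because $\Delta u_k$ and $\Delta f$ vanish to infinite order on $\Gamma$. The maximum principle, with a multiple of $\delta^4(1+\beta)$ as a barrier, gives
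\begin{equation}
u=G_a+\tfrac12c\delta^3f+O(\delta^4)\quad\mbox{in }D_a .
\label{eq:outer}
\end{equation}

By~(\ref{eq:U}), $\tilde u=A\,(t+a)+O(\delta^3)$ for $-a\le t\le0$. Hence $\tilde G_a(s,0)=aA+O(\delta^3)$. On the other hand, $\tilde G_a$ vanishes at $t=-a$, and so does $\partial_t^2\tilde G_a$ by~(\ref{eq:L}). Taylor's formula at $t=-a$ now gives
\begin{equation}
A(s)=\JJ^{1/2}(s,-a)\,H_a\big(s-a\nn(s)\big)+O(\delta^2).
\label{eq:A}
\end{equation}

\emph{Test functions.} Take a smooth $g$ on $\Gamma$ and extend it as $\bar g=\chi(t)g(s)$. Put $\mathcal A=\Delta+\gamma\delta^2\Delta^2$. The function $\bar g$ vanishes near $z_0$, so optional stopping and~(\ref{eq:taylor}) give
\begin{equation}
\int_\Gamma g\,p_\delta=\frac2{\sigma^2\delta^2}\int_DG\,(\Pi_\delta-1)\bar g=\int_DG\,\mathcal A\bar g+O(\delta^4).
\label{eq:weak}
\end{equation}
Insert~(\ref{eq:green}) with $N=3$. Up to $O(\delta^4)$, the result is the integral of $u\mathcal A\bar g$ over $D_a$, minus its integral over $D_a\setminus D$, plus the contribution of the layers. Write $\Phi(t)=\JJ^{1/2}\Delta\bar g$, suppressing $s$. With errors $O(\delta^4)$, these three quantities are
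\begin{align*}
\int_{D_a}u\,\mathcal A\bar g&=\int_{\Gamma_a}H_a\left(\bar g+\gamma\delta^2\Delta\bar g\right)+\tfrac12c\delta^3\int_\Gamma g\,\Lambda LH,\\
\int_{D_a\setminus D}u\,\mathcal A\bar g&=\int_\Gamma A\int_{-a}^0(t+a)\Phi(t)\,dt
=\delta^2\int_\Gamma A\left(\tfrac12\ell^2\Phi(0)-\tfrac16\ell^3\delta\,\Phi'(0)\right),\\
\int_\Gamma\int_0^\infty\delta A\,W(t/\delta)\,\Phi(t)\,dt&=\delta^2\int_\Gamma A\left(w_0\Phi(0)+w_1\delta\,\Phi'(0)\right).
\end{align*}
The first line follows from~(\ref{eq:outer}) and Green's identity, with $\partial_t\bar g=0$ near $\Gamma$. The layer $\delta^3W_3$ has width of order $\delta$ and contributes only $O(\delta^4)$.

By~(\ref{eq:moments}), the third quantity minus the second is
\[
\delta^2\int_\Gamma A\left(-\tfrac12\gamma\big(\Phi(0)-a\Phi'(0)\big)-c\delta\,\Phi'(0)\right)
=-\tfrac12\gamma\delta^2\int_{\Gamma_a}H_a\Delta\bar g-c\delta^3\int_\Gamma H\Phi'(0)+O(\delta^4).
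\]
Here we used $\Phi(0)-a\Phi'(0)=\Phi(-a)+O(\delta^2)$ and~(\ref{eq:A}). On $\Gamma_a$ we have $\Delta\bar g=\Delta_{\Gamma_a}\bar g$. Integration by parts on $\Gamma_a$ leads to
\[
\int_\Gamma g\,p_\delta=\int_{\Gamma_a}\bar g\left(H_a+\tfrac12\gamma\delta^2\Delta_{\Gamma_a}H_a\right)+c\delta^3\int_\Gamma\left(\tfrac12g\,\Lambda LH-H\Phi'(0)\right)+O(\delta^4).
\]
From~(\ref{eq:laplacian}), $\Phi'(0)=-\frac12h\Delta_\Gamma g+\dv((h-2K)\nabla g)$. After integration by parts on $\Gamma$, the last integral becomes $\int_\Gamma gQ$.

We have proved~(\ref{eq:main}) when integrated against any smooth $g$. Both sides of~(\ref{eq:main}) have uniform expansions in $\delta$ with smooth coefficients: the left side by Theorem~\ref{th:all}, and the right side by the smoothness of $H_a$. Their coefficients through $\delta^3$ must therefore coincide, and~(\ref{eq:main}) holds uniformly.

Finally, expand~(\ref{eq:weak}) only through $\delta^2$ and use Green's identity in $D$. This gives $p_0=H$, $p_1=\partial_tu_1$ and $p_2=\partial_tu_2+(\gamma+w_0)\Delta_\Gamma H$ on $\Gamma$. By~(\ref{eq:U}), the boundary values are $u_1=\ell H$ and $u_2=\ell A_2$, where $A_2=\partial_t\tilde u_1=\ell(\Lambda H+\frac12hH)$. This proves~(\ref{eq:p12}).\done

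\section{Discussions}

We have shown that the finite-step bias of the first-passage density is an asymptotic series in integer powers of $\delta$. Its first three terms depend on the step only through the constants~(\ref{eq:constants}).

For the circle, the leading term of~(\ref{eq:circle}) gives the relative deviation measured in~\cite{KMS}:
\begin{equation}
\frac{P_\delta(\phi)-P(\phi;x)}{P(\phi;x)}=-\frac{\ell\delta}{R}\,\frac{2x}{x^2-1}\,\frac{(x^2+1)\cos\phi-2x}{x^2-2x\cos\phi+1}+O(\delta^2).
\label{eq:deviation}
\end{equation}
Thus the exponent in~(\ref{eq:ansatz}) is $\alpha=1$, as in bounded domains~\cite{JK,WXZ}, and the angular factor must be changed. The leading term changes sign at $\cos\phi=2x/(x^2+1)$, and it becomes proportional to $\cos\phi$ only for $R_b\gg R$.

The expansion also gives the accuracy of the boundary shift, a remedy introduced for Gaussian steps in~\cite{BGK,GM}. If the particle is absorbed at radius $R+\ell\delta$ instead of $R$, then~(\ref{eq:circle}) becomes
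\[
P_\delta(\phi)=P(\phi;x)+\frac{\delta^2}{32R^2}\frac{\partial^2P(\phi;x)}{\partial\phi^2}+O(\delta^3).
\]
No other radius removes the $\delta^2$ term. A further shift changes the $n$th Fourier coefficient by a relative amount proportional to $|n|$, while this term is proportional to $n^2$. The combination $(4P_{\delta/2}-P_\delta)/3$ of two shifted runs has bias $O(\delta^3)$.

The universality of the first correction~\cite{Kennedy,WXZ} does not extend to the second. On the circle, the second-order term multiplies the $n$th Fourier coefficient by $(\ell^2|n|(|n|-1)-\gamma n^2)\delta^2/(2R^2)$. Its shape thus depends on the ratio $\ell^2/\gamma$, and this ratio depends on the step. To see this, let $B_1$, $\ell_1$, $\gamma_1$ belong to the unit step. Mix steps of lengths $1$ and $\theta$ so that the long ones carry a fraction $\theta$ of the variance. Then $B(k)=\theta B_1(k)+(1-\theta)B_1(\theta k)$. Hence $\gamma\ge\theta\gamma_1$, while $0<\ell\le2\theta\ell_1$ by concavity of the logarithm. So the positive ratio $\ell^2/\gamma$ tends to zero with $\theta$.

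Our proofs need a smooth boundary, a bounded isotropic step and a starting point at a fixed distance from the boundary. They do not show that the series converges. Lattice walks, corners and the fractal boundaries of aggregation clusters remain for future work.

\end{document}
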